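\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort,authoryear]{natbib}
\usepackage{algorithm,algpseudocode,enumitem,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Teq}{\Theta_{\mathrm{eq}}}
\newcommand{\Tsp}{\Theta_{\mathrm{sp}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\TV}{TV}

\title{The Price of an Unknown Causal Order in Homoscedastic and Partially Homoscedastic Linear Models}
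\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equal error variances make the graph of a linear Gaussian structural equation model identifiable. A sparse graph on $p$ nodes can then be recovered from $O(\log p)$ observations, provided that none of its edges is weak. In this paper, we determine what can be learned without this proviso. We show that the minimax rate for estimating causal effects from $n$ observations is $\sqrt p\,n^{-1/4}$, up to logarithmic factors in $p$. A greedy polynomial-time method attains this rate for all direct and total effects at once, with no condition on edge strength, faithfulness, sparsity or eigenvalues. The lower bound holds for a single effect in well-conditioned models with at most four parents and four children per node. In particular, nearly $p^2$ observations can be necessary to orient even the strongest edge of a sparse graph. The proof constructs mixtures of acyclic models that imitate a reversible feedback loop. We also treat partial homoscedasticity, where variances agree only within each of $K\ge2$ blocks. There, no total effect has a uniformly consistent estimator, but there is a uniformly consistent list of $K!$ candidate models, and $K!$ is in general the shortest possible length.
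\end{abstract}

\section{Introduction}\label{sec:intro}

In a linear structural equation model (SEM), each variable is a linear function of its direct causes plus an independent error. The causal relations form a directed acyclic graph (DAG), and the coefficients determine the effect of every intervention. If a causal order of the variables is known, these effects can be estimated by regression. If it is not, the order must be learned from the same data, and one would like to know how much accuracy is lost.

Under faithfulness alone the answer is negative. \citet{robins} showed that causal effects then have no uniformly consistent estimators, so that no sample size guarantees a given accuracy. Uniform consistency returns under quantitative forms of faithfulness \citep{zhang,spirteszhang}. An alternative is to assume that all errors have the same variance, which identifies the DAG at every parameter value \citep{peters}. \citet{wu} extended this idea to partial homoscedasticity, where variances are equal within the blocks of a partition, and characterized the DAGs that define the same model. The resulting generic identifiability of causal effects is studied by \citet{strieder24}.

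The equal variance model has become a standard setting for high-dimensional theory. For graphs with $p$ nodes and bounded degree, the sample size needed for exact recovery is logarithmic in $p$ \citep{ghoshal,chen,gao,daskalakis,shin}. These guarantees require a lower bound on all nonzero coefficients. Other analyses instead require a gap between the true causal order and its competitors \citep{vandegeer,loh,aragam}. Confidence sets that account for an unknown graph have also been constructed \citep{strieder21,strieder23}. To our knowledge, however, the accuracy attainable without any separation condition has not been determined. Experience with sparse regression suggests that little should change: weak edges would be missed, while strong effects would still be estimated well from $O(\log p)$ observations.

We show that this is far from true. Up to logarithmic factors in $p$, the minimax error for causal effects under equal variances is
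\[
\min\big\{1,\ (p^2/n)^{1/4}\big\},
\]
and bounded degree does not improve it (Theorem~\ref{thm:main}). The upper bound is attained by the top-down method of \citet{chen}, for which we give an analysis that needs no assumption beyond the model itself. For the lower bound we construct sparse, well-conditioned models whose strongest edge joins nodes $1$ and $2$ and has coefficient $1/8$. With $p^2/\log^{12}p$ observations, no method orients this edge appreciably better than a coin toss. The difficulty is caused by many weak edges in a distant part of the graph.

We then turn to partitions with $K\ge2$ blocks. The identifiability found by \citet{wu} is never uniform, but the ambiguity is bounded in terms of $K$ alone. Every covariance matrix has at most $K!$ explanations, and we give an algorithm that returns $K!$ candidates, one of which is close to the truth. For fixed $K$, a list whose length is polynomial in $p$ attains the rate displayed above, and no such list does better, again up to logarithmic factors.

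Section~\ref{sec:bg} fixes notation and the loss function. Section~\ref{sec:eq} states the minimax theorem and proves its upper bound, and Section~\ref{sec:lower} proves its lower bound. Section~\ref{sec:partial} covers general partitions, and Section~\ref{sec:disc} lists open questions. Three auxiliary proofs are given in the appendix.

\section{Background}\label{sec:bg}

\subsection{Linear structural equation models}

Let $V=\{1,\dots,p\}$ with $p\ge2$. We consider
\[
X=\Lambda^TX+\varepsilon,\qquad \varepsilon\sim N(0,\diag(\boldsymbol\omega)),
\]
where $\boldsymbol\omega\in(0,\infty)^V$ and the graph with an edge $i\to j$ whenever $\lambda_{ij}\neq0$ is acyclic. The parameter is $\theta=(\Lambda,\boldsymbol\omega)$, and the graph is unknown. We write $\pa(i)$ for the parents of $i$ and $\Sigma=(\sigma_{ij})$ for the covariance matrix of $X$. A \emph{causal order} is an ordering of $V$ in which parents precede their children.

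For a partition $\Pi=\{\pi_1,\dots,\pi_K\}$ of $V$, let $\Theta_\Pi$ be the set of all parameters for which $\boldsymbol\omega$ is constant on each block. Its image is the union over all DAGs of the models of \citet{wu}. The one-block partition gives the equal variance class $\Teq$.

\begin{definition}
The \emph{sparse class} $\Tsp$ consists of the parameters in which all error variances equal $1$, all coefficients satisfy $|\lambda_{ij}|\le1/8$, and every node has at most four parents and at most four children.
\end{definition}

We have $\Tsp\subset\Teq\subseteq\Theta_\Pi$ for every $\Pi$. On $\Tsp$, the absolute row and column sums of $\Lambda$ are at most $1/2$. Hence $\|\Lambda\|\le1/2$ in operator norm, and the eigenvalues of $\Sigma$ lie in $[4/9,4]$.

\subsection{Causal effects and minimax risk}

The \emph{direct effect} of $i$ on $j$ is $\lambda_{ij}$. The \emph{total effect} $\tau_{ij}$ is the $(i,j)$ entry of $(I-\Lambda)^{-1}$, so that $X_j=\sum_i\tau_{ij}\varepsilon_i$. Since
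\[
\sigma_{jj}=\sum_i\tau_{ij}^2\omega_i,\qquad (\Sigma^{-1})_{jj}=\frac1{\omega_j}+\sum_i\frac{\lambda_{ji}^2}{\omega_i},
\]
the standardized effects $\tau_{ij}\sqrt{\omega_i/\sigma_{jj}}$ and $\lambda_{ji}/\sqrt{\omega_i(\Sigma^{-1})_{jj}}$ lie in $[-1,1]$. We measure errors on this scale.

\begin{definition}
The \emph{loss} of an acyclic coefficient matrix $\widehat\Lambda$ with total effects $\hat\tau_{ij}$ is
\[
\Delta(\widehat\Lambda,\theta)=\max_{i\ne j}\ \max\left\{|\hat\tau_{ij}-\tau_{ij}|\sqrt{\frac{\omega_i}{\sigma_{jj}}},\ \frac{|\hat\lambda_{ji}-\lambda_{ji}|}{\sqrt{\omega_i(\Sigma^{-1})_{jj}}}\right\}.
\]
The \emph{minimax risk} $R_n(\Theta)$ is the infimum of all $t>0$ for which some estimator based on $n$ independent observations satisfies $P_\theta(\Delta(\widehat\Lambda,\theta)\le t)\ge3/4$ for all $\theta\in\Theta$.
\end{definition}

The estimator $\widehat\Lambda=0$ has loss at most $1$. On $\Tsp$, the standardization changes each error by a factor of at most $2$.

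\subsection{Conditional variances}

Let $\mathbf X_i\in\RR^n$ and $\boldsymbol\varepsilon_i\in\RR^n$ hold the $n$ realizations of $X_i$ and $\varepsilon_i$, and let $S=(\mathbf X_i^T\mathbf X_j/n)$ be the sample covariance matrix. Linear combinations of $X_1,\dots,X_p$ carry two inner products,
\[
\langle c^TX,d^TX\rangle=c^T\Sigma d,\qquad \langle c^TX,d^TX\rangle_n=c^TSd,
\]
with norms $\|\cdot\|$ and $\|\cdot\|_n$. For $i\notin A$, let $v(i\mid A)$ and $\hat v(i\mid A)$ be the squared distances from $X_i$ to the span of $X_A$ in these two norms. Thus $v(i\mid A)=\det\Sigma_{A\cup i,A\cup i}/\det\Sigma_{A,A}$, and $\hat v$ is given by the same formula with $S$. An empty determinant equals $1$.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and absolute.

\section{Equal error variances}\label{sec:eq}

\subsection{The minimax rate}

An example shows why the dimension can matter even for a single edge of a very sparse graph.

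\begin{example}\label{ex:path}
Let $b_0=b_p=0$ and $b_1,\dots,b_{p-1}>0$. Consider the centered Gaussian Markov chain in which $X_t$ has variance $e^{b_{t-1}}$, and $X_t$ and $X_{t+1}$ have correlation $(1-e^{-b_t})^{1/2}$. It is an SEM on the path $1\to\dots\to p$ and also an SEM on the reversed path. The respective error variances are
\[
\omega_t=1\qquad\text{and}\qquad\omega_t'=e^{b_{t-1}-b_t}.
\]
Take $b_t=\frac\delta2\min\{t,p-t\}$ with $p\delta\le1$. The middle edge then has a coefficient of order $\sqrt{p\delta}$, while $|\log\omega'_t|\le\delta/2$ for all $t$. Replacing every $\omega'_t$ by $1$ changes the law of $n$ observations by $O(np\delta^2)$ in Kullback--Leibler divergence. For $n\ge p$, two equal variance models can therefore be hard to distinguish although they disagree on the direction of an edge of size $(p/n)^{1/4}$.
\end{example}

The worst case is considerably worse than this example. Our main result is the following.

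\begin{theorem}\label{thm:main}
For all $p\ge2$ and $n\ge1$,
\[
c\,\min\left\{1,\frac{\sqrt p}{n^{1/4}\log^3p}\right\}\ \le\ R_n(\Tsp)\ \le\ R_n(\Teq)\ \le\ C\min\left\{1,\frac{\sqrt p\,\log^{1/4}p}{n^{1/4}}\right\}.
\]
The upper bound is attained with $O(np^2+p^3)$ arithmetic operations. The lower bound holds already for estimating the single number $\tau_{12}$, and likewise for $\lambda_{12}$.
\end{theorem}

The rest of this section proves the upper bound.

\subsection{Nearly causal orders}

Without a bound on edge strength, we cannot expect to find a causal order exactly. We measure how far a set $A\subseteq V$ is from being an initial segment of one by its \emph{excess}
\[
D(A)=\log\det\Sigma_{A,A}-\sum_{i\in A}\log\omega_i .
\]
Log-determinants were used for the exact identification of an order by \citet{wang}. The next lemma is a stability statement. Its constants depend neither on $p$ nor on $\Lambda$.

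\begin{lemma}\label{lem:stable}
For any parameter $\theta$, we have $D(A)\ge0$ for all $A\subseteq V$. Suppose that every initial segment $A$ of some ordering of $V$ satisfies $D(A)\le\eta\le1/4$. Let $r_i$ be the residual of the population regression of $X_i$ on its predecessors in this ordering. Then, for all $i$,
\[
e^{-\eta}\omega_i\le\|r_i\|^2\le e^{\eta}\omega_i\qquad\text{and}\qquad\|r_i-\varepsilon_i\|^2\le4\eta\,\omega_i .
\]
\end{lemma}

\begin{proof}
For any ordering, $(\varepsilon_k/\sqrt{\omega_k})_k$ and $(r_i/\|r_i\|)_i$ are orthonormal bases of the same space. The matrix $Q$ with entries $Q_{ki}=\langle\varepsilon_k,r_i\rangle/(\sqrt{\omega_k}\|r_i\|)$ is therefore orthogonal.

Let $A$ be an initial segment. Then $r_A$ arises from $X_A$ by a unit triangular transformation, and $\prod_{i\in A}\|r_i\|^2=\det\Sigma_{A,A}$. Moreover $\langle\varepsilon_k,X_j\rangle=\omega_k\tau_{kj}$, and $(\tau_{kj})_{k,j\in A}$ is unit triangular in a causal order. Consequently,
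\begin{equation}\label{eq:detQ}
\det Q_{A,A}=e^{-D(A)/2}.
\end{equation}
The singular values $d_l$ of $Q_{A,A}$ are at most $1$. This gives $D(A)\ge0$, and every set is an initial segment of some ordering.

Now take the ordering in the statement. By \eqref{eq:detQ} we have $\|Q_{A,A}^{-1}\|\le e^{\eta/2}$, and by orthogonality
\[
\|Q_{A,V\setminus A}\|_F^2=\|Q_{V\setminus A,A}\|_F^2=\sum_l(1-d_l^2)\le-\sum_l\log d_l^2=D(A)\le\eta .
\]
Let $A$ be the set of predecessors of $i$, and put $t=\|r_i\|/\sqrt{\omega_i}$. Then $t^2=e^{D(A\cup i)-D(A)}$ lies in $[e^{-\eta},e^\eta]$. The Schur complement formula and \eqref{eq:detQ} yield
\[
Q_{ii}=\frac{\det Q_{A\cup i,A\cup i}}{\det Q_{A,A}}+Q_{i,A}Q_{A,A}^{-1}Q_{A,i}\ \ge\ \frac1t-\eta e^{\eta/2}.
\]
Hence $\|r_i-\varepsilon_i\|^2/\omega_i=t^2+1-2tQ_{ii}\le e^\eta-1+2\eta e^\eta\le3\eta e^\eta\le4\eta$.
\end{proof}

\subsection{Greedy ordering}

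Algorithm~\ref{alg:greedy} takes a guess $u$ of the logarithms of the error variances. For $u=0$ it is the top-down ordering of \citet{chen}, followed by least squares. A pivoted Cholesky decomposition of $S$ carries it out in $O(p^3)$ operations.

\begin{algorithm}[ht]
\caption{Greedy estimation}\label{alg:greedy}
\begin{algorithmic}[1]
\Require The sample covariance matrix $S$, a vector $u\in\RR^V$
\State $A\gets\emptyset$, $\widehat\Lambda\gets0$
\While{$A\ne V$}
\State Choose $i\notin A$ that minimizes $\log\hat v(i\mid A)-u_i$
\State $\widehat\Lambda_{A,i}\gets S_{A,A}^{-1}S_{A,i}$, $A\gets A\cup\{i\}$
\EndWhile
\State \Return $\widehat\Lambda$
\end{algorithmic}
\end{algorithm}

Fix $\alpha\in(0,1)$ and put
\[
\xi=8\sqrt{\log(8p/\alpha)/n}.
\]
Let $\mathcal E$ be the event that the following three statements hold:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item $\|\varepsilon_i\|_n^2\le e^\xi\omega_i$ for all $i\in V$;
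\item $\log\det S_{A,A}\ge\log\det\Sigma_{A,A}-|A|\xi$ for all $A\subseteq V$;
\item $(1-p\xi)\Sigma\preceq S\preceq(1+p\xi)\Sigma$.
\end{enumerate}

\begin{lemma}\label{lem:event}
If $p\xi\le1$, then $P_\theta(\mathcal E)\ge1-\alpha$ for every parameter $\theta$.
\end{lemma}

The proof is in Appendix~\ref{app:event}. The next result is deterministic on $\mathcal E$, so $u$ may depend on the data. Its ordering step needs only one-sided bounds on the scores. The usefulness of one-sided bounds was also observed by \citet{shin}, for exact recovery with hold-out scores.

\begin{theorem}\label{thm:upper}
Let $\theta$ be any parameter, and suppose that the numbers $u_i-\log\omega_i$, $i\in V$, lie in an interval of length $\delta$. If $\eta:=p(2\xi+\delta)\le1/4$, then on $\mathcal E$ the output of Algorithm~\ref{alg:greedy} satisfies $\Delta(\widehat\Lambda,\theta)\le6\sqrt\eta$.
\end{theorem}

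\begin{proof}
\emph{The ordering.} Let $A\neq V$ be any set, and let $j$ be the first node outside $A$ in a causal order. Then $\pa(j)\subseteq A$, so $X_j-\varepsilon_j$ lies in the span of $X_A$. By (E1),
\begin{equation}\label{eq:source}
\log\hat v(j\mid A)\le\log\|\varepsilon_j\|_n^2\le\log\omega_j+\xi .
\end{equation}
The node $i$ that the algorithm appends to $A$ therefore satisfies $\log\hat v(i\mid A)\le\log\omega_i+\xi+\delta$. Summing over the steps and applying (E2) gives $D(A)\le|A|(2\xi+\delta)\le\eta$ for every initial segment of the computed ordering. Thus Lemma~\ref{lem:stable} applies.

\emph{The residuals.} Put $\gamma=p\xi\le\eta/2$ and $\hat r_i=X_i-\sum_j\hat\lambda_{ji}X_j$. By (E3) and the least squares property,
\[
(1-\gamma)\|r_i\|^2\le(1-\gamma)\|\hat r_i\|^2\le\|\hat r_i\|_n^2\le\|r_i\|_n^2\le(1+\gamma)\|r_i\|^2 .
\]
Hence $N_i:=\|\hat r_i\|_n^2/\omega_i$ lies in $[e^{-2\eta},e^{2\eta}]$, and $\|\hat r_i\|^2\le2\omega_i$. Since $\hat r_i-r_i$ is orthogonal to $r_i$, we also obtain $\|\hat r_i-r_i\|^2\le\frac{2\gamma}{1-\gamma}e^\eta\omega_i\le2\eta\omega_i$. Together with Lemma~\ref{lem:stable}, this shows
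\begin{equation}\label{eq:resid}
\|\hat r_i-\varepsilon_i\|\le4\sqrt{\eta\omega_i}.
\end{equation}

\emph{Direct effects.} We have $\hat r_i-\varepsilon_i=\sum_j(\lambda_{ji}-\hat\lambda_{ji})X_j$. By the Cauchy--Schwarz inequality, every vector $d$ satisfies $d_j^2\le(\Sigma^{-1})_{jj}\,d^T\Sigma d$. So \eqref{eq:resid} bounds the standardized error of $\hat\lambda_{ji}$ by $4\sqrt\eta$.

\emph{Total effects.} We have $X_j=\sum_i\hat\tau_{ij}\hat r_i$, and the $\hat r_i$ are orthogonal for $\langle\cdot,\cdot\rangle_n$. Thus $\hat\tau_{ij}N_i\omega_i=\langle X_j,\hat r_i\rangle_n$, whereas $\tau_{ij}\omega_i=\langle X_j,\varepsilon_i\rangle$. It follows that
\[
(\hat\tau_{ij}-\tau_{ij})\omega_i=\frac{1-N_i}{N_i}\langle X_j,\hat r_i\rangle_n+\big(\langle X_j,\hat r_i\rangle_n-\langle X_j,\hat r_i\rangle\big)+\langle X_j,\hat r_i-\varepsilon_i\rangle .
\]
After division by $\sqrt{\sigma_{jj}\omega_i}$, the three terms are bounded in absolute value by $2\sqrt{1+\gamma}\sinh\eta\le3\eta$, by $\sqrt2\gamma\le\eta$, and by $4\sqrt\eta$. Their sum is at most $6\sqrt\eta$.
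\end{proof}

\begin{corollary}\label{cor:eq}
Let $\theta\in\Teq$ and $n\ge4096\,p^2\log(8p/\alpha)$. With probability at least $1-\alpha$, Algorithm~\ref{alg:greedy} with $u=0$ satisfies
\[
\Delta(\widehat\Lambda,\theta)\le24\left(\frac{p^2\log(8p/\alpha)}{n}\right)^{1/4}.
\]
\end{corollary}

This is the case $\delta=0$ of Theorem~\ref{thm:upper}. Taking $\alpha=1/4$, and using $\widehat\Lambda=0$ for smaller $n$, proves the upper bound in Theorem~\ref{thm:main}.

\begin{remark}
Theorem~\ref{thm:upper} also quantifies the cost of misspecification. If the error variances agree only up to a factor $e^\delta$, the bound grows by $O(\sqrt{p\delta})$. Example~\ref{ex:path} shows that no method can avoid this term, even when $\Sigma$ is known. Relative differences of order $1/p$ between the variances suffice to reverse a strong edge.
\end{remark}

\section{Indistinguishable causal directions}\label{sec:lower}

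The lower bound follows from a statement about testing. We write $\TV$ for the total variation distance.

\begin{theorem}\label{thm:lower}
Let $0<\rho\le1/8$ and
\[
n\le\frac{p^2}{\rho^4\log^{12}p}.
\]
There are two finitely supported priors on $\Tsp$, indexed by $+$ and $-$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Under the first prior, $\lambda_{12}=\tau_{12}=\rho$ and $\lambda_{21}=\tau_{21}=0$. Under the second, the roles of nodes $1$ and $2$ are exchanged. Under both, all coefficients are at most $\rho$ in absolute value.
\item The marginal laws $P_+$ and $P_-$ of $n$ observations satisfy $\TV(P_+,P_-)\le Cp^{-1/4}$.
\end{enumerate}
\end{theorem}

The idea is as follows. A feedback loop in a linear Gaussian model can be reversed without changing the distribution; see \citet{ghassami}. We build a reversible loop through the edge between $1$ and $2$ that branches into almost $p$ return paths, each with coefficients of order nearly $n^{-1/4}$. We then break every return path at random places, in such a way that the data behave as if some paths were intact. The resulting models are acyclic, but the data cannot reveal the direction of the loop.

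\subsection{Reversible cells}

A \emph{cell} is a set $B$ of nodes with a centered Gaussian density $\varphi_B$ on $\RR^B$. Some of its nodes are \emph{ports}, and a port has \emph{load} $b$ if its variance is $e^b$. A \emph{mode} of the cell declares certain ports, which are independent under $\varphi_B$, to be \emph{inputs}. The other ports are \emph{outputs}. The mode lists the nodes other than the inputs, and regresses each of them on the inputs and on the nodes listed earlier. This produces structural equations whose conditional densities multiply to
\begin{equation}\label{eq:cell}
\varphi_B(x_B)\Big/\prod_{i\text{ input}}\varphi_i(x_i),
\end{equation}
where $\varphi_i$ is the marginal density of port $i$. We use three kinds of cells. Write $\rho_b=(1-e^{-b})^{1/2}$.

\paragraph{Chains.} A chain of load $b$ is a stationary Gaussian Markov chain with variances $e^b$ and neighbor correlations $\rho_b$. Its two ends are its ports, and either one may be the input. Listing the nodes along the chain gives a directed path with coefficients $\rho_b$ and error variances $e^b(1-\rho_b^2)=1$.

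\paragraph{Splitters.} A splitter has two independent ports $y_1,y_2$ of load $b$ and a third port
\[
x=\beta_1y_1+\beta_2y_2+N(0,1),\qquad\beta_1=(e^b-1)^{1/2},\quad\beta_2=\rho_b .
\]
Then $\var(x)=e^b(e^b-1)+(e^b-1)+1=e^{2b}$, so $x$ has load $2b$. In the \emph{merging} mode, $y_1$ and $y_2$ are the inputs. In the \emph{splitting} mode, $x$ is the input and the list is $y_1,y_2$. We have $\var(y_2\mid x,y_1)=(e^{-b}+\beta_2^2)^{-1}=1$. The covariance matrix has determinant $e^{2b}=\var(x)$, so $\var(y_1\mid x)=1$ as well. Thus all error variances equal $1$ in both modes. The regression functions in the splitting mode are $\beta_1e^{-b}x$ and $\beta_2(x-\beta_1y_1)$. In both modes, all coefficients are therefore at most $\beta_1$ in absolute value.

\paragraph{Junctions.} A junction has four independent ports $y_1,\dots,y_4$ of load $a\le1/4$ and one further node
\[
z=\rho_ae^{-a/2}(y_1+y_2+y_3+y_4)+N(0,1-2\rho_a^2).
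\]
Any two ports may be the inputs. The list consists of $z$ followed by the two outputs in increasing order. If, say, $y_1$ and $y_2$ are the inputs, the error variances are
\begin{gather*}
\var(z\mid y_1,y_2)=1,\qquad\var(y_3\mid z,y_1,y_2)=e^a(1-\rho_a^2)=1,\\
\var(y_4\mid z,y_1,y_2,y_3)=e^a\frac{1-2\rho_a^2}{1-\rho_a^2}=1-(e^a-1)^2 .
\end{gather*}
The last variance is not exactly $1$, and we correct it at the end of the proof. The coefficients of $z$ in the equations for $y_3$ and $y_4$ are $(e^a-1)^{1/2}$ and $e^a(e^a-1)^{1/2}$. The other coefficients in these equations are smaller by the factor $\rho_ae^{-a/2}$. So all coefficients of a junction are at most $2\sqrt a$ in absolute value.

\subsection{The network}\label{sec:network}

For bounded $p$, Theorem~\ref{thm:lower} holds with single-edge graphs and a large $C$. We therefore assume that $p$ exceeds a sufficiently large absolute constant, and we write $L=\log p$. Since the total variation distance is nondecreasing in the sample size, we may take $n=\lfloor p^2/(\rho^4L^{12})\rfloor\ge p^{3/2}$. Set
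\[
\kappa=\lceil L\rceil,\qquad\ell=4\kappa^2,\qquad h=\lceil\log_2(1156L)\rceil .
\]
Let $m$ be the largest power of two with $m3^h(\ell+5)\le p$. Define $a$ by $\rho_{ma}=\rho$, so that $ma\le2\rho^2$. Since $3^h=O(L^{1.6})$, we have $m\ge cp/L^{3.6}$ and
\begin{equation}\label{eq:a}
a=O\big(n^{-1/2}L^{-2.4}\big).
\end{equation}

We now glue cells together at ports of equal load; see Figure~\ref{fig:network}. The left half of the network starts with a complete binary tree of splitters. Its root port is node $1$, of load $ma$, and it has $m$ leaf ports of load $a$. Each leaf port is the root of a complete ternary tree of junctions of depth $h$. In such a tree, each junction has one \emph{upper} port facing the root and three \emph{lower} ports, and there are $3^h$ terminal ports. The right half is a mirror image of the left half, with root port $2$.

A two-node chain of load $ma$ joins nodes $1$ and $2$. Each terminal port is joined to its mirror image by a chain of load $a$ with $\ell+3$ nodes, which we call a \emph{wire}. Two mirrored junction trees and their $3^h$ wires form a \emph{bundle}. Every port lies in exactly two cells. The network has $m3^h(\ell+5)-2$ nodes, and we add isolated standard normal variables to reach $p$. These play no further role.

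\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,inner sep=5pt},v/.style={draw,circle},line width=0.8pt]
\node[v] (a) at (-1,0) {$1$};
\node[v] (b) at (1,0) {$2$};
\node[box] (l) at (-4.3,0) {merging splitters};
\node[box] (r) at (4.3,0) {splitting splitters};
\node[box] (c) at (0,-1.3) {bundle $1$};
\node at (0,-1.95) {$\vdots$};
\node[box] (d) at (0,-2.8) {bundle $m$};
\draw[->] (a) -- node[above] {$\rho$} (b);
\draw[->] (b) -- (r);
\draw[->] (l) -- (a);
\draw[->] (r) -- (c.east);
\draw[->] (r) -- (d.east);
\draw[->] (c.west) -- (l);
\draw[->] (d.west) -- (l);
\end{tikzpicture}
\caption{The network with sign $+$, before the wires inside the bundles are broken.}
\label{fig:network}
\end{figure}

A \emph{configuration} of the network consists of three choices.

\paragraph{A sign.} With sign $+$, node $1$ is the input of the central chain, the left splitters merge, and the right splitters split. With sign $-$, all these modes are reversed.

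\paragraph{A labeling of each bundle.} Each port of a bundle receives a label $+$ or $-$, with equal labels on mirrored ports. Picture the bundle with its left root on the left and its right root on the right. The label $+$ means that the port is an output of the cell on its right and an input of the cell on its left, and $-$ means the opposite. We require that the root ports carry the sign of the configuration. We also require that, at every junction, exactly two of the three lower ports have the label of the upper port. Each junction then has two inputs and each wire has one, so every cell has a mode. The label of a wire is the label of its ports.

\paragraph{A defect pattern for each wire.} Number the nodes of the wire $z_0,\dots,z_{\ell+2}$, starting from its input. A defect pattern is a nonzero vector $s\in\{0,1\}^\ell$. For each $t$ with $s_t=1$, we reverse the edge $z_t\to z_{t+1}$ and keep its coefficient. With $s_0=s_{\ell+1}=s_{\ell+2}=0$, the equations of the wire become
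\begin{equation}\label{eq:wire}
z_t=\rho_a(1-s_{t-1})z_{t-1}+\rho_as_tz_{t+1}+N(0,1),\qquad t=1,\dots,\ell+2 .
\end{equation}

Every port is an input of one cell and an output of the other. A configuration thus assigns exactly one structural equation to each node.

\begin{lemma}\label{lem:acyclic}
Every configuration defines an acyclic SEM with at most four parents and four children per node. It has property (i) of Theorem~\ref{thm:lower} for its sign.
\end{lemma}

\begin{proof}
No cell contains a directed cycle. A directed cycle would thus pass through a closed sequence of cells, entering each at an input and leaving it at an output. It cannot pass through a wire, because $s\ne0$. The remaining cells form a tree whose edges are the shared ports, and each port can be crossed in only one direction. So there is no directed cycle.

All parents of a node lie in one cell, and there are at most four. A port has at most one child in the cell of which it is an output, and at most three in its other cell. Other nodes have at most two children. Splitter coefficients are bounded by $(e^{ma/2}-1)^{1/2}=((1-\rho^2)^{-1/2}-1)^{1/2}\le\rho$. Junction and wire coefficients are bounded by $2\sqrt a\le\rho$, as $m\ge8$. With sign $+$, the only child of node $1$ is node $2$, so $\tau_{12}=\lambda_{12}=\rho$, and $\tau_{21}=\lambda_{21}=0$ by acyclicity. The other sign is symmetric.
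\end{proof}

The likelihood of a configuration has a simple form. Expand the sum of squared residuals in \eqref{eq:wire}. The terms of order $0$ and $1$ in $\rho_a$ do not depend on $s$. Writing $\mathbf Z_t\in\RR^n$ for the data at $z_t$, we find that the defects multiply the conditional density of the intact wire by $e^{q(s)}$, where
\begin{equation}\label{eq:q}
q(s)=-\frac{\rho_a^2}{2}\sum_{t=1}^\ell s_t\Big\{\mathbf Z_{t+1}^T\mathbf Z_{t+1}-\mathbf Z_t^T\mathbf Z_t+2(1-s_{t-1})\mathbf Z_{t-1}^T\mathbf Z_{t+1}\Big\}.
\end{equation}
This is a polynomial in $s$ of degree at most two with $q(0)=0$. For wire $j$ with label $o_j$, we denote it by $q_j^{o_j}$. Multiplying \eqref{eq:cell} over all cells and observations shows that a configuration with defect patterns $s^j$ has likelihood
\begin{equation}\label{eq:lik}
\Phi\cdot\prod_{\text{wires }j}\exp q_j^{o_j}(s^j),\qquad\text{where}\quad\Phi=\prod_{\text{observations}}\frac{\prod_{\text{cells }B}\varphi_B}{\prod_{\text{ports }i}\varphi_i}.
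\end{equation}
The positive function $\Phi$ of the data is the same for all configurations of both signs.

\subsection{Hiding the defects}

We choose the defects by matching moments, a standard device for lower bounds on nonsmooth functionals \citep{lepski,cai}. The weights we need are essentially the dual polynomial for the OR function of \citet{spalek}. Appendix~\ref{app:dual} gives a proof for completeness.

\begin{lemma}\label{lem:dual}
There are a probability distribution $\mu$ on $\{0,1\}^\ell\setminus\{0\}$ and a function $w$ with $|w|\le17$ such that
\[
\EE_\mu[w(s)F(s)]=F(0)
\]
for every polynomial $F$ of degree at most $2\kappa$.
\end{lemma}

For polynomials of low degree, a signed mixture of broken wires is thus the same as an intact wire. The next lemma, proved in Appendix~\ref{app:good}, says that the likelihood is close to such a polynomial for typical data.

\begin{lemma}\label{lem:good}
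There is a set $\mathcal G$ of data matrices that has probability $1-O(1/p)$ under every configuration, and on which
\[
\big|\EE_\mu[w(s)\exp q_j^{\pm}(s)]-1\big|\le17p^{-2}
\]
for all wires $j$ and both labels.
\end{lemma}

A prior cannot have negative weights. The junction trees remove this obstacle by offering many wires that can play the part of the intact one. Let $\mathcal L_\pm$ be the set of labelings of one bundle whose roots have label $\pm$. Negating all labels shows that $|\mathcal L_+|=|\mathcal L_-|$. A wire is \emph{active} in a labeling if all ports on the way from the root to the wire carry the label of the root. Every labeling has exactly $2^h$ active wires.

\begin{lemma}\label{lem:switch}
Let $\mathcal A_\pm$ be the set of pairs $(o,J)$ with $o\in\mathcal L_\pm$ and $J$ an active wire of $o$. There is a bijection from $\mathcal A_+$ to $\mathcal A_-$ that preserves $J$ and the labels of all other wires.
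\end{lemma}

\begin{proof}
Negate the labels on the way from the root to $J$, in both mirrored trees. At a junction on this way, the upper label changes from $+$ to $-$ and the lower labels change from $(+,+,-)$ to $(-,+,-)$. The result lies in $\mathcal L_-$ and has $J$ active. The same operation is the inverse map.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The priors.} Fix a sign. For one bundle, let $M_\pm$ be the distribution under which the labeling $o$ is uniform on $\mathcal L_\pm$ and, independently, the defect patterns are i.i.d.\ from $\mu$. Put
\[
\bar w=2^{-h}\sum_{J\text{ active in }o}w(s^J).
\]
Lemma~\ref{lem:dual} with $F=1$ gives $\EE\bar w=1$. By Hoeffding's inequality, applied conditionally on $o$,
\[
\zeta:=\EE\max\{-\bar w,0\}\le17\exp(-2^h/578)\le17p^{-2}.
\]
Define a signed measure and a probability distribution by
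\[
\tilde\nu_\pm=\bar w\,M_\pm,\qquad\nu_\pm=\frac{\max\{\bar w,0\}}{1+\zeta}\,M_\pm .
\]
Their $\ell_1$ distance is $2\zeta$. The prior with sign $\pm$ draws the $m$ bundles independently from $\nu_\pm$.

Let $f_\pm$ and $\tilde f_\pm$ be the mixtures of the likelihoods \eqref{eq:lik} with respect to $\nu_\pm^{\otimes m}$ and $\tilde\nu_\pm^{\otimes m}$. By Lemma~\ref{lem:acyclic}, each of these likelihoods is a probability density. Since $m\le p$,
\begin{equation}\label{eq:L1}
\int|f_\pm-\tilde f_\pm|\le\|\nu_\pm^{\otimes m}-\tilde\nu_\pm^{\otimes m}\|_1\le(1+2\zeta)^m-1=O(1/p).
\end{equation}

\emph{Comparing the signed mixtures.} By \eqref{eq:lik}, $\tilde f_\pm$ is the product of $\Phi$ and one factor per bundle. This factor is
\[
Y_\pm=\frac1{|\mathcal A_\pm|}\sum_{(o,J)\in\mathcal A_\pm}\EE_\mu\big[w\exp q_J^\pm\big]\prod_{j\ne J}\EE_\mu\big[\exp q_j^{o_j}\big],
\]
where $j$ runs over the wires of the bundle. Replace each $\EE_\mu[w\exp q_J^\pm]$ by $1$. By Lemma~\ref{lem:switch}, the resulting sum $Y$ is the same for both signs, and all its terms are positive. Lemma~\ref{lem:good} therefore gives $|Y_\pm/Y-1|\le17p^{-2}$ on $\mathcal G$. Multiplying over the bundles, we see that $\tilde f_+$ and $\tilde f_-$ are positive on $\mathcal G$ and have ratio $1+O(1/p)$ there. Using \eqref{eq:L1} and the probability bound in Lemma~\ref{lem:good},
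\[
\int\min\{f_+,f_-\}\ge\int_{\mathcal G}\min\{\tilde f_+,\tilde f_-\}-O(1/p)\ge\int_{\mathcal G}f_+-O(1/p)=1-O(1/p).
\]
So $f_+$ and $f_-$ have total variation distance $O(1/p)$.

\emph{Equalizing the variances.} In every configuration, replace the exceptional error variance $1-(e^a-1)^2$ of each junction by $1$. By Lemma~\ref{lem:acyclic}, the new parameter lies in $\Tsp$ and satisfies (i). Since $\Lambda$ is unchanged, the Kullback--Leibler divergence between the old and new laws of the data equals that between the laws of the errors. By \eqref{eq:a}, it is $O(npa^4)=O(p/n)=O(p^{-1/2})$. By Pinsker's inequality and convexity, each mixture moves by $O(p^{-1/4})$ in total variation. This proves (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For large $p$, apply Theorem~\ref{thm:lower} with $\rho=\min\{1/8,\sqrt p/(n^{1/4}\log^3p)\}$ to obtain $\TV(P_+,P_-)\le1/4$. For the remaining bounded range of $p$, use the two graphs with the single edge $1\to2$ or $2\to1$ and coefficient $\rho=n^{-1/4}/8$. Their Kullback--Leibler divergence is $n\rho^4/2$, so again $\TV(P_+,P_-)\le1/4$.

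Suppose that an estimator of $\tau_{12}$ or $\lambda_{12}$ has error below $\rho/2$ with probability at least $3/4$ throughout $\Tsp$. Comparing it with $\rho/2$ gives a test between $P_+$ and $P_-$ whose error probabilities sum to at most $1/2$. This is impossible, as the sum is at least $1-\TV(P_+,P_-)$. In particular $R_n(\Tsp)\ge\rho/4$.
\end{proof}

\begin{remark}
The equations of the cells involve exact cancellations. However, the priors are finitely supported and faithful parameters are dense, so an arbitrarily small perturbation makes every model in their support faithful. Assuming faithfulness therefore does not improve the rate in Theorem~\ref{thm:main}.
\end{remark}

\section{Partial homoscedasticity}\label{sec:partial}

\subsection{Failure of uniform consistency}

If all blocks of $\Pi$ have at least two elements, distinct DAGs define distinct models \citep[Theorem~4.1]{wu}. These models can nevertheless meet at points where all coefficients are nonzero.

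\begin{proposition}\label{prop:nonid}
Let $\Pi$ have $K\ge2$ blocks.
\begin{enumerate}[label=(\roman*)]
\item There are two parameters in $\Theta_\Pi$ that have the same covariance matrix and differ in $\tau_{ij}$ for all $i\ne j$. Hence no total effect has a uniformly consistent estimator on $\Theta_\Pi$.
\item If all blocks have the same size, then some covariance matrix arises from $K!$ parameters in $\Theta_\Pi$ with pairwise different graphs.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Number the nodes so that $\pi_1=\{1,\dots,r\}$. In Example~\ref{ex:path}, take $b_t=\min\{t/r,(p-t)/(p-r)\}$. The forward path has error variances $1$. The reversed path has error variances $e^{-1/r}$ on $\pi_1$ and $e^{1/(p-r)}$ elsewhere. Both parameters lie in $\Theta_\Pi$, and each total effect is positive for one and zero for the other.

(ii) The $K\times K$ covariance matrix $I+\mathbf 1\mathbf 1^T$ has no vanishing partial correlation. Each of the $K!$ orderings therefore represents it by a different complete DAG. Take $p/K$ independent copies, let block $k$ collect their $k$th coordinates, and use the same ordering in all copies.
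\end{proof}

\subsection{Estimation by a list}

In view of Proposition~\ref{prop:nonid}, we ask for a short list of estimates that contains a good one. By Theorem~\ref{thm:upper}, it suffices to list guesses of the error variances. Algorithm~\ref{alg:list} makes one guess for each order in which the blocks may first appear. It uses the tolerances $\delta_r=(4p)^{r-1}\xi$.

\begin{algorithm}[ht]
\caption{Listing candidate error variances}\label{alg:list}
\begin{algorithmic}[1]
\Require The sample covariance matrix $S$, the partition $\Pi$
\For{each ordering $(k_1,\dots,k_K)$ of the blocks}
\State $A\gets\emptyset$
\For{$r=1,\dots,K$}
\State Set $u_i\gets\min_{j\in\pi_{k_r}}\log\hat v(j\mid A)$ for all $i\in\pi_{k_r}$
\While{some $i\in(\pi_{k_1}\cup\dots\cup\pi_{k_r})\setminus A$ has $\log\hat v(i\mid A)\le u_i+\delta_r+\xi$}
\State Add one such $i$ to $A$
\EndWhile
\EndFor
\State Output $u$
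\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:list}
Let $\Pi$ have $K$ blocks. For every $\theta\in\Theta_\Pi$, the following hold with probability at least $1-\alpha$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $(4p)^K\xi\le1/4$. Applying Algorithm~\ref{alg:greedy} to the outputs of Algorithm~\ref{alg:list} gives $K!$ matrices, one of which has loss at most $6\sqrt{(4p)^K\xi}$.
\item Suppose $3p\xi\le1/4$. Refining the outputs of Algorithm~\ref{alg:list} on a grid gives at most $K!\,(4p)^{K^2}$ matrices, one of which has loss at most $6\sqrt{3p\xi}$.
\end{enumerate}
Given $S$, each matrix is computed with a number of operations that is polynomial in $p$.
\end{theorem}

\begin{proof}
We work on $\mathcal E$. By induction on $r$, we construct an ordering of the blocks for which
\begin{equation}\label{eq:ind}
-\delta_r\le u_i-\log\omega_i\le\xi\qquad\text{for all }i\in\pi_{k_1}\cup\dots\cup\pi_{k_r}.
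\end{equation}
Suppose this holds after stage $r<K$, where $r=0$ is allowed, and let $A$ be the current set. Let $j$ be the first node outside $A$ in a causal order. If $j$ belonged to one of the first $r$ blocks, then by \eqref{eq:source} and \eqref{eq:ind} the while loop would not have stopped. So $j$ lies in a new block, which we take as $\pi_{k_{r+1}}$. The upper bound in \eqref{eq:ind} for this block follows from \eqref{eq:source}.

For the lower bound, let $j'\in\pi_{k_{r+1}}$. By (E2) and $D\ge0$,
\[
\log\det S_{A\cup j',A\cup j'}-\sum_{i\in A\cup j'}\log\omega_i\ge-(|A|+1)\xi .
\]
For $r=0$ this is the required bound, with $\delta_1=\xi$. For $r\ge1$, each $i\in A$ had a log conditional sample variance of at most $\log\omega_i+\delta_r+2\xi$ when it was added. Subtracting these contributions gives
\[
\log\hat v(j'\mid A)-\log\omega_{j'}\ge-p(\delta_r+3\xi)\ge-4p\delta_r=-\delta_{r+1}.
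\]
This completes the induction.

For (i), apply Theorem~\ref{thm:upper} with $\delta=\delta_K+\xi$, so that $\eta\le4p\delta_K=(4p)^K\xi$. For (ii), shift each output $u$ on each block by $t\xi$, in all possible ways with integers $0\le t\le(4p)^{K-1}$. By \eqref{eq:ind}, one of the shifted vectors satisfies $0\le u_i-\log\omega_i\le\xi$ for all $i$. Theorem~\ref{thm:upper} applies to it with $\delta=\xi$.
\end{proof}

\begin{corollary}
Every covariance matrix arises from at most $K!$ parameters in $\Theta_\Pi$.
\end{corollary}

\begin{proof}
Suppose that $K!+1$ parameters share a covariance matrix. Their coefficient matrices are distinct, because $\Sigma$ and $\Lambda$ determine $\boldsymbol\omega$. Take $\alpha<1/(K!+1)$. With positive probability, the list in Theorem~\ref{thm:list}(i) then approximates all of them. For large $n$ this requires $K!+1$ different entries.
\end{proof}

For $K=1$, the corollary is the theorem of \citet{peters}. By Proposition~\ref{prop:nonid}(ii), the length $K!$ cannot be reduced when the blocks have equal sizes. We close by showing that, for fixed $K$, the rate in Theorem~\ref{thm:list}(ii) is optimal up to logarithmic factors among all lists of polynomial length.

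\begin{theorem}
Fix $B>0$, and let $p$ be sufficiently large in terms of $B$. Let $n\ge1$ and $\rho=\min\{1/8,\sqrt p/(n^{1/4}\log^4p)\}$. For every procedure that returns at most $p^B$ matrices, there is a $\theta\in\Tsp$ for which, with probability at least $1/2$, all of them have loss at least $\rho/4$.
\end{theorem}

\begin{proof}
Let $r=\lceil B\log_2p\rceil+2$ and $p'=\lfloor p/r\rfloor$. For large $p$, the condition of Theorem~\ref{thm:lower} holds with $p'$ in place of $p$. Place $r$ independent copies of its priors on disjoint sets of $p'$ nodes, with a uniformly random vector of signs. For every sign vector, the law of the data is within $rCp'^{-1/4}\le1/4$ in total variation of the law for $(+,\dots,+)$.

Each listed matrix proposes a sign vector, by comparing its estimate of $\lambda_{12}$ in each copy with $\rho/2$. A matrix with loss below $\rho/4$ proposes the true vector. If the data did not depend on the signs, the true vector would be proposed with probability at most $p^B2^{-r}\le1/4$. Its actual probability of being proposed is therefore at most $1/2$.
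\end{proof}

\section{Discussion}\label{sec:disc}

Equal error variances suffice for uniformly consistent causal inference with an unknown graph, but the worst-case sample size is $p^{2+o(1)}$. The logarithmic sample sizes known for exact recovery thus depend on their separation conditions in an essential way. These conditions do not only make weak edges detectable. They also prevent weak edges from concealing the direction of strong ones. By Theorem~\ref{thm:lower}, the same limit applies to confidence intervals: an interval with valid coverage on $\Tsp$ must, in the worst case, often contain both $0$ and $\rho$.

Several questions remain. Our bounds differ by logarithmic factors, and the constants in Section~\ref{sec:lower} are large, so Example~\ref{ex:path} is the more relevant obstruction in moderate dimensions. We do not know the smallest in-degree for which the rate $(p^2/n)^{1/4}$ occurs. For lists of length exactly $K!$, Theorem~\ref{thm:list} requires a sample size of order $p^{2K}\log p$ when $K$ is fixed, and we have not determined the optimal exponent for $K\ge2$. Finally, it would be useful to have confidence intervals that are valid on all of $\Teq$ and provably shorter for favorable graphs.

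\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:event}}\label{app:event}

\begin{proof}
Put $x=\log(8p/\alpha)\ge1$, so that $n\xi^2=64x$. Since $p\xi\le1$, we have $n\xi\ge64p$.

(E1) The variable $n\|\varepsilon_i\|_n^2/\omega_i$ is $\chi^2_n$. It exceeds $n+2\sqrt{nx}+2x$ with probability at most $e^{-x}$ \citep[Lemma~1]{laurent}, and $n+2\sqrt{nx}+2x\le n(1+\xi)$. So (E1) fails with probability at most $\alpha/8$.

(E2) Fix $A\ne\emptyset$. By Bartlett's decomposition, $W=\det S_{A,A}/\det\Sigma_{A,A}$ is a product of independent variables $\chi^2_{n-l}/n$, for $l=0,\dots,|A|-1$. Let $t=\lfloor n\xi/16\rfloor\ge n\xi/32$, so that $p+2t\le n\xi/4\le n/2$. For integers $t<d/2$, we have $\EE(\chi^2_d)^{-t}=[(d-2)(d-4)\cdots(d-2t)]^{-1}$. Hence
\[
\EE W^{-t}\le\Big(1-\frac{p+2t}n\Big)^{-t|A|}\le e^{t|A|\xi/2}.
\]
Markov's inequality gives $P(W\le e^{-|A|\xi})\le e^{-t|A|\xi/2}\le e^{-|A|x}$. The sum over all nonempty $A$ is at most $(1+e^{-x})^p-1\le\alpha/4$.

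(E3) With probability at least $1-2e^{-x}$, all singular values of an $n\times p$ standard Gaussian matrix lie within $\sqrt p+\sqrt{2x}$ of $\sqrt n$ \citep[Theorem~II.13]{davidson}. Here $(\sqrt p+\sqrt{2x})/\sqrt n\le(\sqrt p+\sqrt2)\xi/8\le p\xi/5$. Squaring shows that the eigenvalues of $\Sigma^{-1/2}S\Sigma^{-1/2}$ lie within $p\xi$ of $1$. So (E3) fails with probability at most $\alpha/8$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

\begin{proof}
Let $k=2\kappa$, so that $\ell=k^2$. Let $F$ have degree at most $k$, and let $\bar F(t)$ be its average over all $s\in\{0,1\}^\ell$ with exactly $t$ ones. A product of $d$ distinct coordinates has average $\binom td/\binom\ell d$. Thus $\bar F$ is a polynomial of degree at most $k$ \citep{minsky}.

Lagrange interpolation at the $k+1$ points of $H=\{2\}\cup\{1,4,\dots,k^2\}$ gives
\[
F(0)=\bar F(0)=\sum_{t\in H}c_t\bar F(t),\qquad c_t=\prod_{t'\in H\setminus\{t\}}\frac{t'}{t'-t}.
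\]
For $1\le i\le k$,
\[
|c_{i^2}|=\frac2{|i^2-2|}\prod_{\substack{1\le j\le k\\ j\ne i}}\frac{j^2}{|j^2-i^2|}=\frac2{|i^2-2|}\cdot\frac{2(k!)^2}{(k-i)!\,(k+i)!}\le\frac4{|i^2-2|}.
\]
Since $\sum_{i\ge1}|i^2-2|^{-1}\le\frac32+\sum_{i\ge3}\frac1{i(i-1)}=2$, these terms sum to at most $8$. From $\sum_tc_t=1$ we get $|c_2|\le9$, and so $\Gamma=\sum_t|c_t|\le17$. To sample from $\mu$, draw $t\in H$ with probability $|c_t|/\Gamma$ and then draw a uniform vector $s$ with $t$ ones. Set $w(s)=\Gamma\operatorname{sign}(c_t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}\label{app:good}

\begin{proof}
Fix a configuration. By Lemma~\ref{lem:acyclic}, $\|\Lambda\|\le1/2$. All error variances are at most $1$, so $|\tau_{ik}|\le2$ and $\|\Sigma\|\le4$.

We first bound some covariances. Let $i$ be a node of a wire. Every edge at $i$ belongs to a wire or a junction, so its coefficient is $O(\sqrt a)$. The variable $U_i=X_i-\varepsilon_i$ therefore has variance $O(a)$, and
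\[
\sigma_{ii}=\omega_i+\var(U_i)=1+O(a).
\]
For $k\ne i$, we have $\tau_{ik}=\sum_l\lambda_{il}\tau_{lk}=O(\sqrt a)$. Hence $\sigma_{ik}=\omega_i\tau_{ik}+\cov(U_i,X_k)=O(\sqrt a)$. Now let $i$ and $j$ be two steps apart on a wire, named so that $j$ is not an ancestor of $i$. They are not adjacent in the DAG, and so
\[
\sigma_{ij}=\sum_{k\in\pa(j)}\lambda_{kj}\sigma_{ik}=O(a).
\]

Since $n\ge L$, Bernstein's inequality shows that $|\mathbf X_i^T\mathbf X_j-n\sigma_{ij}|=O(\sqrt{nL})$ for all $i,j$ simultaneously, with probability $1-O(1/p)$. Also $na=O(\sqrt n)$ by \eqref{eq:a}. Let $\mathcal G$ be the set of data matrices for which
\[
|\mathbf Z_{t+1}^T\mathbf Z_{t+1}-\mathbf Z_t^T\mathbf Z_t|\le C_1\sqrt{nL}\qquad\text{and}\qquad|\mathbf Z_{t-1}^T\mathbf Z_{t+1}|\le C_1\sqrt{nL}
\]
at all positions of all wires. These conditions do not depend on the direction in which a wire is numbered, so $\mathcal G$ does not depend on the configuration. For a large absolute constant $C_1$, it has probability $1-O(1/p)$ under each configuration.

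On $\mathcal G$, equations \eqref{eq:q} and \eqref{eq:a} give, for every wire, both labels and all $s\in\{0,1\}^\ell$,
\[
|q(s)|\le\tfrac32C_1a\ell\sqrt{nL}=O(L^{0.1})\le e^{-3}\kappa ,
\]
where the last step uses that $p$ is large. Let $F=\sum_{d=0}^\kappa q^d/d!$. This is a polynomial in $s$ of degree at most $2\kappa$ with $F(0)=1$, so $\EE_\mu[wF]=1$ by Lemma~\ref{lem:dual}. Finally,
\[
|e^{q(s)}-F(s)|\le\sum_{d>\kappa}\Big(\frac{e|q(s)|}d\Big)^d\le\sum_{d>\kappa}e^{-2d}\le e^{-2\kappa}\le p^{-2}.
\]
The claim follows because $|w|\le17$.
\end{proof}

\end{document}
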